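\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[paper=letterpaper,margin=.85in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}
\def\ii{\mathrm{i}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\LARGE Which saddles quantize the\\[8pt] angular momentum of a black hole?}\\[16pt]
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{.5cm}
\noindent{\bf Abstract.} Because angular momentum is quantized, the gravitational path integral sums over imaginary shifts of the angular velocities, and every shift brings new complex black holes. We determine which of them contribute, using the integral over real stationary black holes suggested by the Lorentzian path integral. For Kerr-AdS in any dimension $D\geq4$, with arbitrary angular velocities, no shifted saddle contributes (for $D\geq5$, within a class of measures that we specify). The same is true of the 4D Schwarzschild black hole in flat space. In AdS, the sum over shifts still converges absolutely and quantizes the spin, but the shifted terms come from horizons of vanishing area. For Kerr-Newman-AdS$_4$ at fixed nonzero charge the answer is different. Exactly one saddle contributes for every nonzero shift if the angular velocity is at most half its limiting value, and for all but finitely many shifts otherwise. Its action grows linearly with the shift, so the sum converges at every charge and temperature.

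\tableofcontents
\parskip 0.1in

\section{Introduction}

A trace over states of quantized spin is periodic in the imaginary part of the angular velocity, while the action of a single black hole is not. The gravitational path integral restores the periodicity by summing over geometries with shifted angular velocities. This is familiar in AdS$_3$ \cite{MW} and near extremality \cite{IT}. Goker, Iliesiu and Tabor \cite{GIT} recently argued that it is general. They constructed the shifted Kerr-Newman saddles in four dimensions, and proposed that infinitely many of them enter even the Schwarzschild partition function. They left open which saddles lie on the integration contour, a question also raised in \cite{CT}, and found that the naive sum over saddles is often divergent or inconclusive.

Settling this requires a contour. The Lorentzian path integral suggests an integral over real stationary black holes, each weighted by $e^S$ \cite{Marolf,Chen}. With this definition, Kolanowski and Marolf \cite{KM} showed that all shifted BTZ saddles contribute. They also showed that only finitely many shifts of the electric potential do so for spherical AdS$_4$ black holes. As far as we know, the shifted angular velocities of a thermal partition function have not been treated in any $D\geq4$.\footnote{Similar integrals were used for the unshifted sector of Schwarzschild-AdS and singly rotating Kerr-AdS$_5$ \cite{MS,Singhi}, for Stokes phenomena of Kerr-Newman-AdS$_4$, mainly at fixed $J$ and $Q$ \cite{LLT}, for shifts of the electric potential in flat space \cite{DIM}, and for superconformal indices, where the integral is restricted to BPS black holes \cite{KMWZ}.}

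In this paper we treat that problem. Set the AdS length to one and write the angular velocities as $\Omega_i=\Omega_{0,i}+\ii\theta_i/\beta$, with $\Omega_{0,i}$ and $\theta_i$ real and $|\Omega_{0,i}|<1$. We will show the following, for every $\beta>0$.
\begin{enumerate}
\item For neutral AdS black holes in any $D\geq4$, no saddle contributes when $\sum_i|\theta_i|\geq2\pi$. This covers every nonzero shift, and the constant $2\pi$ is sharp. The sum over shifts converges absolutely.
\item In AdS$_4$ at fixed charge $Q\neq0$, exactly one saddle contributes to the sector $\theta=4\pi n\neq0$, provided that $|\Omega_0|\leq\frac12$ or $|n|\geq2\beta/\pi$. We find its action at large $|n|$. The sum over sectors converges geometrically for all $|\Omega_0|<1$.
\item In 4D flat space at $\Omega_0=0$, a shifted sector receives no saddle if $Q=0$ and exactly one if $Q\neq0$.
\end{enumerate}
Thus the quantization argued for in \cite{GIT} holds, but for neutral black holes it is not carried by saddles.

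These are exact statements about finite-dimensional integrals, and they have three limitations. First, the reduction of the path integral to those integrals is an assumption that we take from \cite{Marolf,KM,KMWZ}. It has not been derived for rotation in $D\geq4$. Second, the reduction does not fix the measure. We use the flat measure in $D=4$, and a class of measures described in Section \ref{sec:D} in $D\geq5$. Third, for $Q\neq0$ and $|\Omega_0|>\frac12$ we bound the finitely many sectors with $0<|n|<2\beta/\pi$, but we do not count their saddles.

The paper is organized as follows. Section \ref{sec:ex} uses BTZ to show how one sign decides whether a saddle contributes. Section \ref{sec:form} defines the shifted sectors. Section \ref{sec:D} treats Kerr-AdS in all dimensions, and Section \ref{sec:4d} treats Kerr-Newman in AdS$_4$ and in flat space. Appendices \ref{app:conv} and \ref{app:phase} prove the estimates used in these two sections.

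\section{A pedagogical example: saddles and endpoints for BTZ}\label{sec:ex}

Consider the integral
\begin{equation}\label{gauss}
\int_0^\infty dw\,w\,e^{-(Aw^2+Xw)/g}\,,\qquad \re A>0\,,\quad g>0\,.
\end{equation}
The path of steepest descent from the endpoint solves $Aw^2+Xw=\zeta\geq0$, so it is
\begin{equation}\label{path}
w(\zeta)=\frac{2\zeta}{X+\sqrt{X^2+4A\zeta}}\,,
\end{equation}
where the root equals $X$ at $\zeta=0$. If $\re(X/\sqrt A)>0$, then $w\simeq\sqrt{\zeta/A}$ at large $\zeta$. The path ends in the same valley as the original contour and accounts for the whole integral, so the saddle at $w=-X/2A$ does not contribute. If $\re(X/\sqrt A)<0$, the path ends in the opposite valley, and we must add the steepest descent contour, or thimble, through the saddle.

A BTZ horizon of radius $w$ has $S=\pi w/2G_N$ and energy $E=(w^2+1)/8G_N+2G_NJ^2/w^2$ above the vacuum. In $\int dS\,dJ\,e^{S-\beta(E-\Omega J)}$ the integral over $J$ is Gaussian. Up to a constant it leaves \eqref{gauss}, with
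\begin{equation}
g=\frac{2G_N}{\pi}\,,\qquad A=\frac{\beta}{4\pi}(1-\Omega^2)\,,\qquad X=-1\,.
\end{equation}
Since $X$ is negative, the saddle contributes for every shift, as found in \cite{KM}. We will see that Kerr-AdS in $D\geq4$ also contains a Gaussian integral on a half-line. There the shift itself reverses the sign of $\re X$.

\section{The sum over shifted sectors}\label{sec:form}

Write $D=2N+1+\epsilon$ with $\epsilon\in\{0,1\}$, so that there are $N$ planes of rotation. With fermions, the angular momenta lie in the lattice $\Lambda=\Z^N\cup(\Z+\frac12)^N$. The shifts lie in $2\pi\Lambda^*$, where $\Lambda^*$ consists of the integer vectors whose entries have an even sum. Every nonzero shift therefore obeys $\sum_i|\theta_i|\geq4\pi$. In $D=4$ these are the shifts $\theta=4\pi n$ of \cite{GIT}.\footnote{Without fermions the shifts lie in $2\pi\Z^N$, and the nonzero ones obey $\sum_i|\theta_i|\geq2\pi$. The first result of the introduction covers this case as well.}

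Following \cite{KM,KMWZ}, we define
\begin{equation}\label{ansatz}
Z(\beta,\Omega_0)=\sum_{\theta\in2\pi\Lambda^*}Z_\theta\,,\qquad
Z_\theta\approx\int dS\,d^NJ\;e^{S-\beta\left[E(S,J)-\Omega\cdot J\right]}\,,\qquad \Omega=\Omega_0+\frac{\ii\theta}{\beta}\,.
\end{equation}
Here $E(S,J)$ is the mass of the real stationary black hole that has a horizon of area $4G_NS$. The symbol $\approx$ means that only the exponent is specified. We restrict to the Kerr family and, as in \cite{KMWZ}, include both inner and outer horizons.\footnote{At fixed $J$, integrating by parts then gives a density of states proportional to $e^{S_+}-e^{S_-}$. Near extremality this is the $\sinh$ of JT gravity. See \cite{KL,CH} for this role of the inner horizon.} The complex saddles of $Z_\theta$ include the smooth black holes with inverse temperature $\beta$ and angular velocity $\Omega$.

Picard-Lefschetz theory decides which of them contribute (see \cite{Witten}, and \cite{KMWZ} for contours with a boundary). From each saddle there emerges an ascent cycle, on which the imaginary part of the action is constant and the real part decreases. The coefficient of the saddle is the intersection number of this cycle with the contour. It vanishes if the contour can be deformed so as to miss the cycle. On a Stokes line, one first gives $G_N$ a small phase. What remains after removing all the thimbles is a contribution from the boundary at $S=0$.

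\section{Kerr-AdS in arbitrary dimension}\label{sec:D}

\subsubsection*{The mass as a minimum}

Let $d=D-2$ and $g=4G_N/\mathrm{Vol}(S^d)$. A Kerr-AdS horizon is labeled by $r>0$ and $|a_i|<1$. With $\Xi_i=1-a_i^2$, its charges are \cite{GPP}
\begin{equation}\label{charges}
S=\frac{r^{\epsilon-1}}{g}\prod_{i}\frac{r^2+a_i^2}{\Xi_i}\,,\quad
J_i=\frac{S}{2\pi}\frac{(1+r^2)a_i}{r\,\Xi_i}\,,\quad
E=\frac{S}{2\pi}\frac{1+r^2}{r}\Big(\sum_i\frac1{\Xi_i}-\frac{1-\epsilon}{2}\Big)\,.
\end{equation}
Introduce $d$ pairs of variables $(u_\alpha,j_\alpha)$ by
\begin{equation}\label{udef}
u_i=\frac{r^2+a_i^2}{r\,\Xi_i}\,,\quad j_i=\frac{2\pi J_i}{S}\quad(i\leq N)\,,\qquad\quad u_\alpha=r\,,\quad j_\alpha=0\quad(N<\alpha\leq d)\,.
\end{equation}
The second range is nonempty precisely when $D\geq4$. From $(1+j_i^2)/u_i=(1+r^2a_i^2)/(r\Xi_i)$ we find
\begin{equation}\label{ids}
\prod_\alpha u_\alpha=gS\,,\qquad u_\alpha-\frac{1+j_\alpha^2}{u_\alpha}=r-\frac1r\,,\qquad
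E=\mathcal E\equiv\frac{S}{4\pi}\sum_{\alpha=1}^d\Big(u_\alpha+\frac{1+j_\alpha^2}{u_\alpha}\Big)\,.
\end{equation}
Now regard the $u_\alpha>0$ as independent variables. The function $\mathcal E$ is strictly convex in $\log u_\alpha$ and grows at infinity. The middle equation in \eqref{ids} is the Lagrange condition for its minimum at fixed $\prod u_\alpha$. Hence
\begin{equation}\label{min}
E(S,J)=\min_{\prod u_\alpha=gS}\mathcal E(S,J,u)\,.
\end{equation}
Conversely, given any $S>0$ and $J\in\R^N$, the minimum determines $r=u_d$, and then $j_i$ determines $a_i\in(-1,1)$. The domain of \eqref{ansatz} is therefore $S>0$, $J\in\R^N$.

\subsubsection*{A polynomial action}

The advantage of \eqref{min} is that $\mathcal E$ is quadratic in $J$. We fix the measure in \eqref{ansatz} by replacing
\begin{equation}\label{measure}
e^{-\beta E(S,J)}\ \longrightarrow\ g^{-\frac{d-1}{2}}\int_{\prod u_\alpha=gS}d^{d-1}\log u\;\mu(u)\,e^{-\beta\mathcal E(S,J,u)}\,.
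\end{equation}
By Laplace's method, the right side is $e^{-\beta E}$ times a positive factor with a finite limit as $g\to0$ at fixed $gS$ and $gJ$. Define
\begin{equation}
V=\prod_\alpha u_\alpha\,,\qquad L=\sum_\alpha\big(|u_\alpha|+|u_\alpha|^{-1}\big)\,,\qquad \varrho=|V|L\,,\qquad b=\frac{\beta}{4\pi}\,.
\end{equation}
We allow any $\mu$ that is positive for $u_\alpha>0$, holomorphic for $\re u_\alpha>0$, and bounded there by a polynomial in $\varrho$.

In $D=4$ this class contains the flat measure. There $\beta\mathcal E=Au_1+B/u_1$ at fixed $S$ and $J$, with $A=b(1+V)/g$, and
\begin{equation}
\int_0^\infty\frac{du_1}{u_1}\sqrt{\frac{Au_1}{\pi}}\;e^{-Au_1-B/u_1}=e^{-2\sqrt{AB}}=e^{-\beta E}\,.
\end{equation}
So \eqref{measure} is an identity for $\mu=\sqrt{b(1+V)u_1/\pi}$, which is allowed because $|u_1|,|V|\leq\varrho$.

The integrals over $J_i$ are now Gaussian. Let $k_i=1-\Omega_i^2$, and let $k_\alpha=1$ for $\alpha>N$. Then
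\begin{equation}\label{poly}
Z_\theta=g^{-\frac{d+N+1}{2}}\int_{\R_+^d}d^d\log u\;M(u)\,e^{-f_\theta(u)/g}\,,\qquad
f_\theta=V\Big[\,b\sum_{\alpha=1}^d\Big(k_\alpha u_\alpha+\frac1{u_\alpha}\Big)-1\Big]\,,
\end{equation}
where $M=\mu V\prod_i\sqrt{Vu_i/\beta}$. The action $f_\theta$ is a polynomial in $u$.

Its critical points include the shifted black holes. Smoothness of a complex Kerr-AdS solution requires \cite{GPP}
\begin{equation}\label{smooth}
\Omega_i=\frac{a_i(1+r^2)}{r^2+a_i^2}\,,\qquad
\frac{2\pi}{\beta}=r(1+r^2)\Big(\sum_i\frac{1}{r^2+a_i^2}+\frac{\epsilon}{2r^2}\Big)-\frac1r\,.
\end{equation}
In the variables \eqref{udef}, the first condition is $j_i=\Omega_iu_i$. It gives $k_\alpha u_\alpha-1/u_\alpha=r-1/r$ and $f_\theta/g=\beta(E-\Omega\cdot J)-S$. The second is $2\pi/\beta=\frac{d+1}{2}(r-1/r)+\sum_\alpha1/u_\alpha$, which then gives $f_\theta=-bV(r-1/r)$. Hence $u_\alpha\partial_\alpha f_\theta=f_\theta+bV(k_\alpha u_\alpha-1/u_\alpha)=0$.

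As a check, $f_0$ takes negative values exactly when $2\pi/\beta>\sum_\alpha\sqrt{k_\alpha}$. This is the Hawking-Page temperature, and it agrees with eq.~(2.31) of \cite{Singhi} for one rotation in $D=5$.

\subsubsection*{No shifted saddle contributes}

Let $\theta$ be any real vector with $\sum_i|\theta_i|\geq2\pi$. Single out the non-rotating variable $w=u_d$, and write
\begin{equation}\label{quad}
f_\theta=P\,(bw^2+Xw+b)\,,\qquad P=\prod_{\alpha<d}u_\alpha\,,\qquad X=b\sum_{\alpha<d}\Big(k_\alpha u_\alpha+\frac1{u_\alpha}\Big)-1\,.
\end{equation}
Since $\re k_i=1-\Omega_{0,i}^2+\theta_i^2/\beta^2$, on the real contour we have
\begin{equation}\label{key}
\re X\geq2b\sum_{\alpha<d}\sqrt{\re k_\alpha}-1>\frac{1}{2\pi}\sum_i|\theta_i|-1\geq0\,.
\end{equation}
The integral over $w$ is therefore of the first type in Section \ref{sec:ex}, whatever the values of the other variables. We can move it to the path \eqref{path} with $A=b$. The inequality \eqref{key} has room to spare, so we can also rotate $u_1$ by a small angle $|\delta|\leq\delta_0$. This gives the contour
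\begin{equation}\label{Gamma}
\Gamma_\delta:\qquad u_1\in e^{\ii\delta}\R_+\,,\qquad u_2,\dots,u_{d-1}\in\R_+\,,\qquad w=w(\zeta)\,,\quad\zeta>0\,.
\end{equation}
Appendix \ref{app:conv} shows that the deformation does not change the integral. On $\Gamma_\delta$ the action has constant phase:
\begin{equation}
f_\theta=P\,(b+\zeta)\in e^{\ii\delta}\R_+\,.
\end{equation}

Take $\arg g=\delta$. On the ascent cycle of a critical point with critical value $f_*$, we have $f_\theta\in f_*-e^{\ii\delta}\R_{\geq0}$. This ray meets $e^{\ii\delta}\R_+$ only if $f_*$ itself lies in $e^{\ii\delta}\R_+$. A polynomial has finitely many critical values, so this does not happen for small $\delta\neq0$ of either sign. Thus $\Gamma_\delta$ misses every ascent cycle, and \emph{no saddle contributes to $Z_\theta$.} The whole integral is the contribution of the boundary at zero area.

There is a version of this statement that does not refer to cycles. The contours $\Gamma_\delta$ continue $Z_\theta$ holomorphically to $|\arg g|<\frac\pi2+\delta_0$. By Appendix \ref{app:conv}, it is bounded by a power of $|g|$ as $g\to0$ in every closed subsector. Any exponential $e^{-f_*/g}$ with $f_*\neq0$ would grow somewhere in a sector this wide.

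The constant $2\pi$ cannot be lowered. Let $\Omega_0=0$ and $\sum_i|\theta_i|<2\pi$. Then $f_\theta$ is real, and for small $\beta$ it takes negative values, because $2b\sum_\alpha\sqrt{k_\alpha}<1$. Its minimum is then a saddle on the real contour that gives an exponentially large contribution.

\subsubsection*{Quantization of angular momentum}

In Appendix \ref{app:conv} we also show that $\sum_\theta Z_\theta$ converges absolutely and may be taken inside the integral. Poisson resummation of the Gaussians then gives
\begin{equation}\label{poisson}
\sum_{\theta\in2\pi\Lambda^*}Z_\theta=\frac12\sum_{J\in\Lambda}\int_0^\infty dS\;e^{S-\beta[E(S,J)-\Omega_0\cdot J]}\,,
\end{equation}
with the replacement \eqref{measure} understood. The angular momenta are quantized. Moreover, $\sum_{\theta\neq0}|Z_\theta|$ is bounded by a power of $G_N$ as $G_N\to0$. The sum over $J$ and the integral over $J$ therefore differ by at most a power, even when both are of size $e^{O(1/G_N)}$.

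The result also covers complex $\Omega_0$, whose imaginary part translates the lattice of $\theta$. At most one point of the translated lattice obeys $\sum_i|\theta_i|<2\pi$, so at most one sector contains contributing saddles. Inserting $(-1)^F$ translates the lattice by $(2\pi,0,\dots,0)$, and then no point does. On this contour, the neutral AdS saddles of \cite{CT} in $D\geq4$ do not contribute at fixed temperature.

\section{Kerr-Newman black holes in 4D}\label{sec:4d}

\subsubsection*{The integral over angular momentum}

We now fix a charge $Q\neq0$, normalized as in \cite{GIT}, and use the flat measure. With $s=G_NS/\pi$, the AdS$_4$ mass formula is \cite{CCK}
\begin{equation}
G_N^2E^2=\frac{W^2}{4s}+\frac{1+s}{s}\,G_N^2J^2\,,\qquad W=s+s^2+Q^2\,.
\end{equation}
Every $s>0$ and $J\in\R$ describes an inner, outer or extremal horizon \cite{LLT}. At fixed $s$ this is a relativistic dispersion relation, so the integral over $J$ is a Bessel function. For the sector $\theta=4\pi n$, let
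\begin{equation}
\kappa=\frac{2\pi}{\beta}\,,\qquad\omega=2n\kappa\,,\qquad\Omega=\Omega_0+\ii\omega\,,\qquad k=1-\Omega^2\,,\qquad z=\sqrt{\frac{1+ks}{s(1+s)}}\,.
\end{equation}
Then
\begin{equation}\label{bessel}
Z_n=\frac{\pi}{G_N^2}\int_0^\infty\frac{ds\;W}{\sqrt{1+ks}}\,K_1\Big(\frac{\beta Wz}{2G_N}\Big)e^{\pi s/G_N}\,.
\end{equation}
For $|\arg x|<\pi$ we have $K_1(x)=x^{-1}e^{-x}\int_0^\infty d\xi\,e^{-\xi}\sqrt{\xi(\xi+2x)}$, which is the integral over a single thimble in $J$. As long as $|\arg(Wz)|<\pi$, the remaining problem is one-dimensional, with action
\begin{equation}
I=\frac{\beta F}{2G_N}\,,\qquad F=Wz-\kappa s\,.
\end{equation}
To identify its saddles, set $r=sz$ and $a=\Omega s/(1+s)$. Then $s=(r^2+a^2)/\Xi$ with $\Xi=1-a^2$, and $\Omega=a(1+r^2)/(r^2+a^2)$. Using $dz/ds=-\Xi/(2zs^2)$, the equation $dF/ds=0$ becomes
\begin{equation}
\frac{2\pi}{\beta}=\frac{r^2(1+a^2+3r^2)-a^2-\Xi^2Q^2}{2r(r^2+a^2)}\,.
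\end{equation}
These are the smoothness conditions of \cite{GIT}, which have eight solutions for generic parameters. The electric potential of the solution is $Qz$.

\subsubsection*{One saddle in each sector}

Let $n\neq0$. Since $Z_{-n}=\overline{Z_n}$, we may assume $\im k\geq0$. Define $\varphi=\arg k$ and $\gamma=\im k/(2\sqrt{\re k})$. From $\re k=1-\Omega_0^2+\omega^2$ and $\im k=2|\Omega_0\omega|$, we have
\begin{equation}
\gamma\leq|\Omega_0|\,,\qquad\sin\varphi\leq|\Omega_0|\,,\qquad\tan\varphi<2/|\omega|\,.
\end{equation}
Suppose that $|\Omega_0|\leq\frac12$ or $|n|\geq2\beta/\pi$. In the second case $|\omega|\geq8$, so $\varphi<\pi/12$. In either case
\begin{equation}\label{hyp}
\re k>4\kappa^2\,,\qquad\gamma<1\,,\qquad\varphi\leq\frac\pi6\,,\qquad\arcsin\gamma+3\varphi\leq\frac{3\pi}{4}\,.
\end{equation}

We use $z$ as the integration variable, and trap the contour in the wedge
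\begin{equation}
\Sigma=\{z\neq0:\ 0\leq\arg z\leq\varphi\}\,.
\end{equation}
The original contour runs inside $\Sigma$ from $z=\infty$ to $z=0$. Along it $\re r>0$ and $r-1/r=k/z-z$. We therefore write
\begin{equation}\label{tdef}
\tilde z=\frac kz\,,\qquad y=\frac{\tilde z-z}{2}=\sinh t\,,\qquad r=e^t\,,\qquad c=\cosh t\,,\qquad s=\frac rz\,,\qquad|\im t|<\frac\pi2\,.
\end{equation}
Now $F=Q^2z+s(1+s)z-\kappa s$. Differentiating gives $\frac{d}{ds}[s(1+s)z]=\tilde z+c$ and $z\,ds/dz=-s(z+r)/c$. Hence
\begin{equation}\label{Psi}
zF'(z)=Q^2z-\Psi\,,\qquad\Psi=\frac rc\cdot\frac{z+r}{z}\cdot(\tilde z+c-\kappa)\,.
\end{equation}
Appendix \ref{app:phase} derives two facts from \eqref{hyp}. First, the integrand of \eqref{bessel} is holomorphic on $\Sigma$, with $|\arg(Wz)|<2\pi/3$. Second, for $\varphi>0$,
\begin{equation}\label{signs}
\im\Psi>0\quad\text{on }\arg z=0\,,\qquad\qquad\im\Psi<0\quad\text{on }\arg z=\varphi\,.
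\end{equation}

Take $\varphi>0$ first. By \eqref{signs}, $\im(zF')$ is negative on the lower edge of $\Sigma$ and positive on the upper edge, for every $Q$. At large $z$ we have $F\simeq zF'\simeq Q^2z$. At small $z$ we have $F\simeq k^2/z^3$ and $zF'\simeq-3k^2/z^3$, where the phase of $k^2/z^3$ lies in $[-\varphi,2\varphi]$. Thus $\re F\to+\infty$ at both ends of $\Sigma$, while $\re(zF')$ is positive on large arcs and negative on small arcs. As we go around the boundary of the truncated wedge, $zF'$ passes through the lower, right, upper and left half-planes in turn. It winds once, so $\Sigma$ contains exactly one saddle $z_n$, and this saddle is nondegenerate.

The two branches of its thimble follow the flow $\dot z=\overline{F'(z)}$, under which
\begin{equation}
\frac{d}{d\lambda}\arg z=-\frac{\im(zF')}{|z|^2}\,.
\end{equation}
The flow points into $\Sigma$ on both edges, so neither branch can leave. There is no other saddle in $\Sigma$, so each branch tends to $0$ or $\infty$. On every sufficiently small or large arc, $\partial\im F/\partial\arg z=\re(zF')$ has a fixed sign, so a level set of $\im F$ crosses the arc at most once. The two branches therefore go to different ends. The thimble runs from $\infty$ to $0$ inside $\Sigma$, and the original contour can be deformed onto it.

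If $\varphi=0$, then $F$ and $\Psi$ are real on the contour, and $\Psi>0$. Apply \eqref{signs} with $k$ replaced by $ke^{\ii\varphi}$, subtract the two inequalities at equal $|z|$, divide by $\varphi$, and let $\varphi\to0$. This gives $\Psi'\leq0$ for $z>0$. Hence $F''=\Psi/z^2-\Psi'/z>0$, and the real contour is itself a single thimble.

In both cases, \emph{exactly one saddle contributes to $Z_n$, with coefficient one and no boundary term.} It is the unique solution with $\re r>0$ and $z\in\Sigma$.

\subsubsection*{Convergence of the sum over saddles}

Define $h(s)=W/\sqrt{1+s}$. Its minimum over $s\geq0$ is
\begin{equation}
h_*=\begin{cases}Q^2\,,&Q^2\leq2\,,\\[2pt] 2\sqrt v\,(2v-1)\,,\quad v=\frac16\big(1+\sqrt{1+12Q^2}\big)\,,&Q^2\geq2\,.\end{cases}
\end{equation}
Let $z_0(s)$ denote $z$ at $n=0$. On the original contour, for any $0<\eta\leq1$,
\begin{equation}\label{rez}
\re z\geq\sqrt{\re z^2}=\sqrt{z_0^2+\frac{\omega^2}{1+s}}\ \geq\ \sqrt{1-\eta^2}\,z_0+\frac{\eta|\omega|}{\sqrt{1+s}}\,.
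\end{equation}
We also have $|1+ks|\geq1$, $|K_1(x)|\leq K_1(\re x)$, and $K_1(x+x')\leq e^{-x'}K_1(x)$ for $x,x'>0$. Inserting these in \eqref{bessel} gives, for $\eta<1$,
\begin{equation}\label{geom}
|Z_n|\leq C_\eta\,e^{-2\pi\eta\,h_*|n|/G_N}\,.
\end{equation}
The constant is independent of $n$. It is finite because $Wz_0$ grows like $s^{3/2}$ at large $s$ and like $s^{-1/2}$ at small $s$. This bound does not use \eqref{hyp}. The sum over sectors thus converges geometrically for all $\beta$, $Q\neq0$ and $|\Omega_0|<1$, and Poisson resummation gives $J\in\frac12\Z$.

The action $I_n$ of the contributing saddle obeys
\begin{equation}\label{In}
\re I_n\geq\frac{\pi h_*}{G_N}(2|n|-1)\,,\qquad\qquad\lim_{|n|\to\infty}\frac{\re I_n}{|n|}=\frac{2\pi h_*}{G_N}\,.
\end{equation}
For the inequality, use \eqref{rez} with $\eta=1$ together with $h\geq s$. They give $\re F\geq(|\omega|-\kappa)h_*$ on the original contour. The same bound must hold at the saddle, which controls $Z_n$ as $G_N\to0$. For the limit, fix $s_0>0$ and consider the arc $|z|=|\omega|/\sqrt{1+s_0}$ in $\Sigma$. As $|n|\to\infty$, \eqref{tdef} gives $s\to s_0$ and $F/|\omega|\to h(s_0)$ uniformly on this arc. The thimble crosses the arc, and $\re F$ on the thimble is smallest at $z_n$. Hence $\limsup\re F(z_n)/|\omega|\leq h(s_0)$, and minimizing over $s_0$ proves \eqref{In}.

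The contour therefore selects a saddle whose action grows for both signs of $n$. The divergent branches found in \cite{GIT} do not contribute at large $|n|$.\footnote{The AdS$_4$ action quoted in Appendix B.3 of \cite{GIT} is the one appropriate to fixed electric potential. It differs from the fixed-charge action used here by $\beta Q^2z/G_N$.}

\subsubsection*{Flat space and the Schwarzschild black hole}

Finally, set $\Omega_0=0$, allow $Q=0$, and restore the AdS length $\ell$. Then $W=s+s^2/\ell^2+Q^2$, $k=\ell^{-2}+\omega^2$ and $z^2=1/s+\omega^2/(1+s/\ell^2)$. The sector $n=0$ diverges as $\ell\to\infty$, which is the usual instability of hot flat space. The sectors $n\neq0$ have finite limits by dominated convergence. Indeed, $Wz\geq|\omega|s$, $W\leq\sqrt s\,Wz$ and $xK_1(x)$ is decreasing, so the integrand is bounded by an $\ell$-independent function that decays like $e^{-\pi(2|n|-1)s/G_N}$ up to a power.

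In the limit $s=1/(z^2-\omega^2)$. Taking $n>0$, the contour is $z\in(\omega,\infty)$ and
\begin{equation}
F=Q^2z+\frac{z-\kappa}{z^2-\omega^2}=Q^2z+\frac{1}{4n}\Big(\frac{2n-1}{z-\omega}+\frac{2n+1}{z+\omega}\Big)\,.
\end{equation}
For $Q\neq0$ this is strictly convex and diverges at both ends. The contour is a single thimble, so exactly one saddle contributes.

For $Q=0$, $F$ increases monotonically from $0$ to $\infty$ with $s$. The contour is already the path of steepest descent from zero area. The two saddles are at $z=\kappa(1\pm\ii\sqrt{4n^2-1})$, with
\begin{equation}
I_n=\frac{\beta^2}{32\pi G_Nn^2}\Big(1\mp\ii\sqrt{4n^2-1}\Big)\,.
\end{equation}
These are the shifted Kerr solutions of \cite{GIT}. Their actions are not real, so their ascent cycles miss the contour. None of them contributes to the Schwarzschild partition function.

\appendix

\section{Convergence in arbitrary dimension}\label{app:conv}

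In this appendix, $c_0$ and $C$ denote positive constants that may change from line to line.

\subsection{The original contour}

Since $|Vu_i|\leq\varrho$, we have $|M|\leq C|V|(1+\varrho)^p$ for some $p$. Also $|V|=\varrho/L$, so
\begin{equation}\label{basic}
|V|(1+\varrho)^pe^{-c_0\varrho}\leq\frac CL\,,\qquad\qquad\int_{\R_+^d}\frac{d^d\log u}{L}<\infty\,.
\end{equation}
The integral converges because $L\geq\max_\alpha e^{|\log u_\alpha|}$. It therefore suffices to bound $\re(f_\theta/g)$ from below by $c_0\varrho-C$.

Let $k_0=\min_i(1-\Omega_{0,i}^2)$. On the real contour, $\re f_\theta\geq bk_0\varrho-V$. For any $\eta>0$ we have $V\leq\eta\varrho+\eta^{-d}$, as one sees by considering $L\geq1/\eta$ and $L<1/\eta$ separately. Thus \eqref{poly} converges absolutely in every sector.

\subsection{The deformation}

Let $\sum_i|\theta_i|\geq2\pi$, and let $L'$ be $L$ with the term $\alpha=d$ omitted, so that $\varrho=|P|(|w|^2+L'|w|+1)$. By \eqref{key}, $\re X+1$ is bounded below by a constant greater than one. It is also bounded below by $bk_0L'$. Hence
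\begin{equation}\label{Xb}
\re X\geq c_0L'\,,\qquad|X|\leq CL'\,.
\end{equation}
Rotating $u_1$ by $\delta$ changes $X$ by at most $C|\delta|L'$. So \eqref{Xb} persists for $|\delta|\leq\delta_0$, and $|\arg X|\leq\chi$ for some fixed $\chi<\pi/2$. We shrink $\delta_0$ so that $\chi+\delta_0<\pi/2$.

First rotate $u_1$, keeping $w$ and $g$ positive. By \eqref{quad} and \eqref{Xb}, $\re f_\theta\geq c_0\varrho$ throughout the rotation. By \eqref{basic}, the integrand vanishes uniformly as $|u_1|\to0,\infty$, so Cauchy's theorem applies.

Next deform $w$ with the other variables fixed. The phase of $Y=\sqrt{X^2+4b\zeta}$ lies between $0$ and $\arg X$, and so does that of $bw+X=(X+Y)/2$. The path $w=\zeta/(bw+X)$ therefore stays in $|\arg w|\leq\chi$, and $\arg w\to0$ at large $\zeta$. The integrand is holomorphic for $\re w>0$, and $M/w$ is bounded at $w=0$, so Cauchy's theorem applies again.

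On the new path,
\begin{equation}
\zeta=|w|\,|bw+X|\geq|w|\,(b|w|+|X|)\cos\chi\,,\qquad\frac{d\log w}{d\log\zeta}=\frac{X+Y}{2Y}\,.
\end{equation}
The first relation gives $|f_\theta|\geq c_0\varrho$. The second expression has phase at most $\chi$ in modulus, so $|w|$ increases along the path and $|d\log w|\leq d\log|w|/\cos\chi$. For $|\arg g-\delta|<\pi/2$, the integral over $\Gamma_\delta$ is thus bounded by
\begin{equation}
C\,|g|^{-\frac{d+N+1}{2}}\int_{\R_+^d}d^d\log u\;V(1+\varrho)^p\exp\Big[-\frac{c_0\varrho\cos(\arg g-\delta)}{|g|}\Big]\,.
\end{equation}
By \eqref{basic} this is finite, and the integral in it stays bounded as $|g|\to0$. This justifies the order of integration and gives the continuation and the power bound claimed in Section \ref{sec:D}.

\subsection{The sum over sectors}

On the real contour, $\re f_\theta=f_0+V\sum_iu_i\theta_i^2/(4\pi\beta)$. For each $i$,
\begin{equation}\label{theta}
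\sqrt{\frac{Vu_i}{\beta}}\sum_{\theta_i\in2\pi\Z}\exp\Big[-\frac{Vu_i\theta_i^2}{4\pi\beta g}\Big]\leq\sqrt{\frac{Vu_i}{\beta}}+\sqrt g\,.
\end{equation}
The sum of the absolute values of the integrands is therefore integrable by \eqref{basic}, which justifies \eqref{poisson}.

For the power bound we need an estimate uniform in $\theta$. If $\sum_i|\theta_i|\geq2\pi$, the quantity $B=b\sum_\alpha(u_\alpha\re k_\alpha+1/u_\alpha)$ is at least $1+2b$ by \eqref{key}, and it is also at least $bk_0L$. Hence
\begin{equation}
\re f_\theta=V(B-1)\geq\frac{2b^2k_0}{1+2b}\,\varrho\,.
\end{equation}
For nonzero $\theta\in2\pi\Lambda^*$, this applies to $\theta/2$. Moreover, $\re f_\theta=\re f_{\theta/2}+\frac34V\sum_iu_i\theta_i^2/(4\pi\beta)$. Summing the last term as in \eqref{theta} and using \eqref{basic}, we find $\sum_{\theta\neq0}|Z_\theta|\leq Cg^{-(d+N+1)/2}$ for $g\leq1$.

\section{Phases on the wedge}\label{app:phase}

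We assume \eqref{hyp} and use the variables \eqref{tdef}, with $t=t_1+\ii t_2$.

\subsection{Holomorphy}

On $\Sigma$, both $z$ and $\tilde z$ have phases in $[0,\varphi]$. If $\re y=0$, they have a common real part $x$, and $z\tilde z=k$ gives $x^2\geq\re k$. Then
\begin{equation}
|y|\leq\tfrac12\im(z+\tilde z)=\frac{\im k}{2x}\leq\gamma<1\,.
\end{equation}
So $y$ avoids the cuts of $\operatorname{arcsinh}$, and $t$ is holomorphic with $|t_2|<\pi/2$. The signs of $t_1$ and $t_2$ are those of $\re y$ and $\im y$. Separating $\sinh t$ and $\cosh t$ into real and imaginary parts gives
\begin{equation}\label{cfacts}
\re c>|\re y|\,,\qquad|\im c|\leq|\im y|\,,\qquad\tan\arg c=\tanh t_1\tan t_2\,.
\end{equation}
Next, $z+r=\tilde z+1/r$, and the phases of $r$ and $1/r$ are opposite. One side of this identity has phase at least $0$ and the other has phase at most $\varphi$. Hence
\begin{equation}\label{zr}
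0\leq\arg(z+r)\leq\varphi\,.
\end{equation}
It follows that $1+ks=r(z+r)$ avoids the negative axis and zero. In $Wz=Q^2z+r(z+r)/z$, the first term has phase in $[0,\pi/6]$ and the second has phase in $(-2\pi/3,2\pi/3)$. So $Wz\neq0$ and $|\arg(Wz)|<2\pi/3$, and the integrand of \eqref{bessel} is holomorphic.

\subsection{The two edges}

Let $\varphi>0$, and let $A_1,A_2,A_3$ be the phases of the three factors of $\Psi$ in \eqref{Psi}. By \eqref{cfacts}, $A_1=t_2-\arg c$ has the sign of $t_2$. On either edge, one of $z$ and $\tilde z$ is real, so $\re z\re\tilde z=\re k$. Then $\re(\tilde z+c)>\re(\tilde z-y)=\frac12\re(z+\tilde z)\geq\sqrt{\re k}>2\kappa$, which gives
\begin{equation}\label{half}
\re(\tilde z+c-\kappa)>\tfrac12\re(\tilde z+c)>\tfrac12\re\tilde z\,.
\end{equation}

\noindent\textbf{Lower edge ($z>0$).} Here $\im y=\frac12\im\tilde z>0$, so $A_1>0$. Also $0\leq A_2\leq\varphi$ by \eqref{zr}, and $A_3>0$ by \eqref{cfacts}. We must show that the sum is less than $\pi$.

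If $t_1\geq0$, then $\arg c\geq0$ and $A_1<\pi/2$. Since $\im(\tilde z+c)\leq\frac32\im\tilde z$, \eqref{half} gives $\tan A_3<3\tan\varphi\leq\sqrt3$. The sum is less than $\frac\pi2+\frac\pi6+\frac\pi3=\pi$.

If $t_1<0$, then $z^2>\re k$, so $\sin t_2\leq\im y<\gamma$. It follows that $\re c^2=1+\re y^2>0$, so $\arg c>-\pi/4$. Since $\im c<0$, \eqref{half} gives $\tan A_3<2\tan\varphi\leq\tan2\varphi$. The sum is less than $\arcsin\gamma+\frac\pi4+3\varphi\leq\pi$.

\noindent\textbf{Upper edge ($\tilde z=x>0$).} Here $\im y=-\im k/2x<0$, so $A_1<0$, and $-\varphi\leq A_2\leq0$. We must show that the sum lies in $(-\pi,0)$.

If $t_1\geq0$, then $x^2\geq\re k$ and $\arg c\leq0$. So $A_1>-\pi/2$ and $A_3\leq0$. By \eqref{cfacts} and \eqref{half}, $\tan|A_3|\leq\im k/x^2\leq\tan\varphi$. The sum lies in $(-\frac\pi2-2\varphi,0)$.

If $t_1<0$, then $x^2<\re k$, and $\arg c$ and $A_3$ are positive. Write
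\begin{equation}
-y=p+\ii\Big(p+\frac x2\Big)\tan\varphi\,,\qquad p=\frac{\re k-x^2}{2x}>0\,.
\end{equation}
Since $\frac x2\tan\varphi<\gamma<1$, we have $\arg(-y-\ii)<\varphi$. From $c^2=(-y+\ii)(-y-\ii)$ we get $\arg c<\frac\pi4+\frac\varphi2$. The sum is therefore greater than $-\frac{3\pi}{4}-\frac{3\varphi}{2}\geq-\pi$.

For the upper bound, $r(z+r)=1+xr$ has negative phase, so
\begin{equation}
A_1+A_2+A_3<A_3-\arg c-\varphi\,.
\end{equation}
If $x\geq\kappa$, then $A_3\leq\arg c$ and the sum is negative. If $x<\kappa$, then $x^2<\frac14\re k$ and $p>3\re k/(8x)$. By \eqref{cfacts},
\begin{equation}
\tan\arg c<\tfrac43\tan\varphi\,,\qquad\re c>p>\frac{3\kappa^2}{2x}\geq6(\kappa-x)\,.
\end{equation}
The second inequality gives $\tan A_3<\frac65\tan\arg c$. Hence
\begin{equation}
A_3-\arg c\leq\tan A_3-\tan\arg c<\tfrac4{15}\tan\varphi<\varphi\,,
\end{equation}
and the sum is again negative. This proves \eqref{signs}.

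\end{document}
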